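\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Vn}{V^{\natural}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{\Large A Short Proof of the Decomposition of the Moonshine Module\\
associated to a code over $\Z_{2k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shimakura's decomposition of the moonshine module $\Vn$ under $24$ copies of the charge conjugation orbifold VOA, for every $k\ge2$ and every extremal Type II code of length $24$ over $\Z_{2k}$.
We normalize the lifts of the frame vectors so that they fix one vector in the top level of the twisted module.
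This determines all the signs in the untwisted space, and the multiplicities in the twisted space then follow from one character sum.
\end{abstract}

\section*{Introduction}

Frenkel, Lepowsky and Meurman \cite{FLM} built the vertex operator algebra (VOA) $\Vn=V_\Lambda^+\oplus V_\Lambda^{T,+}$ from the Leech lattice $\Lambda$.
One way to study it is to restrict it to a tensor product of small subVOAs.
A frame of $\Lambda$ of squared length $4$ yields $48$ commuting copies of $L(1/2,0)$ \cite{DMZ}, and Dong, Griess and H\"ohn \cite{DGH} described the resulting decomposition by codes over $\Z_4$.

Shimakura \cite{Sh1} treated frames of any squared length $2k\ge4$.
These correspond to extremal Type II codes over $\Z_{2k}$, which exist by \cite{Ch,GH}.
He embedded $(V_L^+)^{\otimes24}$ in $\Vn$, where $L=\Z\alpha$ and $\ip\alpha\alpha=2k$, and expressed the decomposition of $\Vn$ in terms of the code.
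The case $k=3$ is related to the $4A$ elements of the Monster \cite{Ma,Sh1}, and the theorem has since been used in \cite{BHLLR}.
Restrictions of $\Vn$ attached to other sublattices of $\Lambda$ appear in \cite[Section 4.1]{Sh2}.

The difficulty in the theorem lies in the signs.
A single embedding must match the involution of $V_\Lambda$ with the product of the rank one involutions on every coset of order at most two, and must also give the right labels in the twisted space.
The only earlier proof for general $k$ that we know is that of \cite{Sh1}.
It starts from the conjugacy theorem for lifts of $-1$ \cite[Theorem D.6]{DGH}, extends it to dual lattices, and chooses a cocycle, a character and coset representatives so that the extension applies.
It then restricts the top level $T$ of the twisted module to a maximal abelian subgroup of $2^{1+24}_+$, and follows the earlier choices through two finite quotients of the central extension of the frame lattice.

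In this paper, we begin with $T$ and let it define the embedding.
The lifts of the frame vectors commute, so they have a common eigenvector in $T$, and we scale them to fix it.
The identities needed for the signs then hold because both sides fix this vector (Lemma \ref{key}).
No conjugacy theorem, cocycle or maximal abelian subgroup is needed, and from VOA theory we use only the construction in \cite{FLM}.

Theorem \ref{main} is Shimakura's, and splitting $V_\Lambda$ by cosets and $T$ by characters follows \cite{DGH,Sh1}.
Eigenvectors of abelian subgroups underlie the usual construction of $T$ \cite[Theorem 5.5.1]{FLM}, and our vanishing of traces is the classical argument for extraspecial groups.
What we add is the use of such an eigenvector to normalize both spaces at once.

\medskip

All vector spaces are complex.
We write $\Z_n=\Z/n\Z$, and $Q^\circ$ is the dual of a lattice $Q$.

\section{Preliminaries}
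This section contains the definitions of the objects in the theorem.

\subsection{Lattice vertex operators}\label{vo}
We recall the construction of \cite[Chapters 8 and 9]{FLM}; see also \cite[Section 2.2]{Ab} for rank one.

Let $Q$ be a positive-definite even lattice and put $H=\C\otimes_\Z Q$.
The twisted group algebra $\C\{Q\}$ is $Q$-graded, each component is a line spanned by an invertible element, and
\begin{equation}\label{comm}
ab=(-1)^{\ip\beta\gamma}ba\qquad\text{for $a,b$ of degrees $\beta,\gamma$}.
\end{equation}
It comes with an algebra involution $\theta$ which exchanges the degrees $\beta$ and $-\beta$.
Put
\[
F_H=S(H\otimes t^{-1}\C[t^{-1}]),\qquad F_H^{\tw}=S(H\otimes t^{-1/2}\C[t^{-1}]).
\]
On both spaces, $\theta$ acts by $(-1)^r$ on a product of $r$ generators.
The lattice VOA is $V_Q=F_H\otimes\C\{Q\}$, and $\theta\otimes\theta$ is an automorphism of it, again written $\theta$.

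A $Q^\circ$-graded $\C\{Q\}$-module $X$ gives a $V_Q$-module $F_H\otimes X$, where $h(0)$ acts by $\ip h\mu$ in degree $\mu$.
A $\C\{Q\}$-module $X$ on which $\theta(a)$ and $a$ act equally for all $a$ gives a $\theta$-twisted module $F_H^{\tw}\otimes X$.
In both cases, for $s\in F_H$ and $a$ of degree $\beta$,
\begin{equation}\label{Y}
Y(s\otimes a,z)=(1\otimes a)\,\Gamma(s,\beta),
\end{equation}
where $\Gamma$ is defined as follows.
Let $n$ run over $\Z$ in the untwisted case and over $\frac12+\Z$ in the twisted case, and put $h(z)=\sum_n h(n)z^{-n-1}$.
For $s=\prod_j h_j(-n_j-1)$ let
\[
W(s,\beta)={:}\prod_j\frac{\partial_z^{n_j}h_j(z)}{n_j!}\,
\exp\Big(\sum_{n\ne0}\frac{\beta(-n)}{n}z^n\Big){:}\,,
\]
and extend linearly in $s$.
Then $\Gamma(s,\beta)$ is
\[
W(s,\beta)z^{\beta(0)}\qquad\text{or}\qquad
2^{-\ip\beta\beta}z^{-\ip\beta\beta/2}\,W(e^{\Delta}s,\beta),
\]
respectively.
Here $\Delta=\sum_j\sum_{p,q\ge0}c_{pq}b_j(p)b_j(q)z^{-p-q}$, the $b_j$ form an orthonormal basis of $H$, the $c_{pq}$ are universal constants, and $b_j(0)$ acts on $s$ by $\ip{b_j}\beta$.

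We need only two features of these formulas.
\begin{itemize}
\item[(V1)] The expression $\Gamma(s,\beta)$ does not involve $Q$ or $\C\{Q\}$.
Thus $a$ enters (\ref{Y}) only through its degree and its action on $X$.
\item[(V2)] If $H$ is an orthogonal sum of spaces $H_i$, then $\Gamma(\prod s_i,\sum\beta_i)$ is the product of the expressions $\Gamma(s_i,\beta_i)$ formed for the $H_i$.
Indeed, the operators $h(n)$ from different summands commute, and $\ip\beta\beta$ and $\Delta$ are additive.
\end{itemize}

\subsection{The orbifold VOA $V_L^+$ and its modules}
Let $L=\Z\alpha$ with $\ip\alpha\alpha=2k$, and let $H=\C\alpha$.
Following \cite{DN}, we take for $\C\{L\}$ the ordinary group algebra $\C[L]$, and put $\theta(e^\mu)=e^{-\mu}$ for all $\mu\in L^\circ=L/2k$.
For $j\in\Z_2$, let $T_j$ be the line on which $e^\alpha$ acts by $(-1)^j$.
Put
\[
V_{\mu+L}=F_H\otimes\C[\mu+L],\qquad V_L^{T_j}=F_H^{\tw}\otimes T_j .
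\]
We write $V_L^\pm$ and $V_{\alpha/2+L}^\pm$ for the eigenspaces of $\theta\otimes\theta$, and $V_L^{T_j,\pm}$ for those of $\theta\otimes1$.

\begin{rem}\label{conv}
The model in \cite{Sh1} depends on a character $\rho$ of $L$ with $\rho(\alpha)^2=(-1)^k$.
There $\theta(e^\mu)=\rho(2\mu)e^{-\mu}$ for $\mu\in L/2$, and $e^\alpha$ acts on $T_j$ by $(-1)^j\rho(\alpha)$.
Extend $\rho$ to a character of $L^\circ$ and put $f^\mu=\rho(\mu)^{-1}e^\mu$.
Then $\theta(f^\mu)=f^{-\mu}$ for $\mu\in L/2$, and $f^\alpha$ acts on $T_j$ by $(-1)^j$.
So the two models agree, including the labels $\pm$ and $j$.
\end{rem}

\subsection{The moonshine module}
Let $\Lambda$ be the Leech lattice and put $\h=\C\otimes_\Z\Lambda$.
Let $\hat\Lambda$ be the central extension of $\Lambda$ by $\{\pm1\}$ with commutators (\ref{comm}), and let $\theta(a)=(-1)^{\ip\lambda\lambda/2}a^{-1}$ for $a\in\hat\Lambda$ lying over $\lambda$.
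Identifying the central element $-1$ with the scalar $-1$ in the group algebra gives
\[
A=\C\{\Lambda\}=\bigoplus_{\lambda\in\Lambda}A_\lambda .
\]
The quotient of $\hat\Lambda$ by $\{\theta(a)a^{-1}\mid a\in\hat\Lambda\}$ is extraspecial of order $2^{25}$, and $T$ denotes its faithful irreducible module.
Thus $T$ is an $A$-module of dimension $2^{12}$, and
\begin{equation}\label{T}
\theta(a)\text{ and }a\text{ act equally on }T\qquad(a\in A).
\end{equation}
Let $V_\Lambda^+$ be the subVOA of $V_\Lambda=F_\h\otimes A$ fixed by $\theta$.
Let $V_\Lambda^{T,+}$ be the subspace of $F_\h^{\tw}\otimes T$ fixed by $\theta\otimes(-1)$, that is,
\begin{equation}\label{VT}
V_\Lambda^{T,+}=F_\h^{\tw,-}\otimes T,
\end{equation}
where $F_\h^{\tw,-}$ is the $-1$ eigenspace of $\theta$.
By its construction in \cite{FLM}, $\Vn$ is $V_\Lambda^+\oplus V_\Lambda^{T,+}$ as a $V_\Lambda^+$-module.

\subsection{Codes over $\Z_{2k}$ and frames}\label{codes}
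The Euclidean weight of $c\in\Z_{2k}^{24}$ is the least value of $\sum n_i^2$ over the integer lifts $(n_i)$ of $c$.
All these values are congruent modulo $4k$.
A subgroup $C\subset\Z_{2k}^{24}$ is a \emph{Type II code} if $C=C^\perp$ for the product $c\cdot c'=\sum c_ic_i'$ and all its Euclidean weights lie in $4k\Z$.
It is \emph{extremal} if its least nonzero weight is $8k$.

Let $k\ge2$ and let $C$ be an extremal Type II code.
Put $N=L^{\oplus24}=\bigoplus\Z x_i$, where $\ip{x_i}{x_j}=2k\delta_{ij}$.
We identify $N^\circ/N$ with $\Z_{2k}^{24}$ by $\sum n_ix_i/2k\mapsto(n_i)$.
In these coordinates the inner product is $\sum n_in_i'/2k$.
Hence the preimage of $C$ in $N^\circ$ is even and unimodular, and its nonzero vectors have squared length at least $\min(2k,4)=4$.
The Leech lattice is the only positive-definite lattice of rank $24$ with these properties \cite{Co}.
We may therefore take this preimage as $\Lambda$, so that $\Lambda/N=C$.

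Define the binary code
\[
C_2=\{d\in\Z_2^{24}\mid kd\in C\}.
\]
The words $kd$ with $d\in C_2$ are exactly the $c\in C$ with $c=-c$, and in this way we regard $C_2$ as a subset of $C$.
For integers $d_i$ we have
\begin{equation}\label{C2}
\textstyle\sum d_ix_i\in2\Lambda\iff(d_i\bmod2)\in C_2 .
\end{equation}

\section{Decomposition of $\Vn$ by a $\Z_{2k}$ code}
We now state the theorem and prove it.
Put $U=(V_L^+)^{\otimes24}$.
As in \cite{Sh1}, for $c\in\Z_{2k}^{24}$ and $d\in\Z_2^{24}$ we consider the $U$-modules
\begin{gather*}
M(c)=\bigotimes_{i=1}^{24}V_{c_i\alpha/2k+L},\\
M(d)^+=\bigoplus_{\prod\varepsilon_i=+}\ \bigotimes_{i=1}^{24}V_{d_i\alpha/2+L}^{\varepsilon_i},\qquad
M^T(d)^-=\bigoplus_{\prod\varepsilon_i=-}\ \bigotimes_{i=1}^{24}V_L^{T_{d_i},\varepsilon_i},
\end{gather*}
where $\varepsilon_i\in\{\pm\}$.
By (V2), we have $V_L^{\otimes24}=V_N=F_\h\otimes\C[N]$ as VOAs, and
\begin{equation}\label{models}
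\begin{gathered}
M(c)=F_\h\otimes\C[\lambda+N],\qquad M(d)^+=M(kd)^\theta,\\
M^T(d)^-=F_\h^{\tw,-}\otimes T_d
\end{gathered}
\end{equation}
as $U$-modules.
Here $\lambda+N$ is the coset $c$, the superscript $\theta$ denotes the fixed points of $s\otimes e^\mu\mapsto\theta(s)\otimes e^{-\mu}$, and $T_d$ is the line on which each $e^{x_i}$ acts by $(-1)^{d_i}$.

\subsection{Main result}

\begin{thm}[{\cite{Sh1}}]\label{main}
Let $k\ge2$, let $C$ be an extremal Type II code of length $24$ over $\Z_{2k}$, and put $m=\dim C_2$.
Then $U=(V_L^+)^{\otimes24}$ can be embedded as a subVOA of $V_\Lambda^+$ so that the two summands of $\Vn$ are the following $U$-modules:
\begin{align*}
\mathrm{(i)}&\qquad V_\Lambda^+\cong\bigoplus_{d\in C_2}M(d)^+\oplus\frac12\bigoplus_{c\in C\setminus C_2}M(c),\\
\mathrm{(ii)}&\qquad V_\Lambda^{T,+}\cong\bigoplus_{d\in C_2^\perp}2^{m-12}M^T(d)^- .
\end{align*}
The factor $\frac12$ means that one summand is taken from each pair $\{c,-c\}$.
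\end{thm}

\subsection{Key lemma}
The next lemma supplies the embedding together with all its signs.

\begin{lem}\label{key}
There are nonzero elements $u_\beta\in A_\beta$ $(\beta\in N)$ such that
\begin{enumerate}
\item[\rm(1)] $u_\beta u_\gamma=u_{\beta+\gamma}$;
\item[\rm(2)] $\theta(a)=u_{-2\lambda}\,a$ whenever $a\in A_\lambda$ and $2\lambda\in N$;
\item[\rm(3)] on $T$, the element $u_\beta$ is the identity if $\beta\in2\Lambda$, and has trace $0$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
All inner products in $N$ are even, so $\bigoplus_{\beta\in N}A_\beta$ is commutative by (\ref{comm}).
It therefore has a common eigenvector $v\ne0$ in $T$.
Since $A_\beta$ is a line spanned by an invertible element, exactly one element of $A_\beta$ fixes $v$.
Call it $u_\beta$.
Uniqueness gives (1).

Let $0\ne a\in A_\lambda$ with $2\lambda\in N$.
By (\ref{T}), the element $\theta(a)a^{-1}$ of $A_{-2\lambda}$ is the identity on $T$.
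In particular it fixes $v$, so it equals $u_{-2\lambda}$.
This proves (2) and the first half of (3).

If $\beta\notin2\Lambda$, then $\ip\beta\mu$ is odd for some $\mu\in\Lambda$, because $\Lambda=\Lambda^\circ$.
For $0\ne b\in A_\mu$ we get $bu_\beta b^{-1}=-u_\beta$, so $u_\beta$ has trace $0$.
\end{proof}

By (1) and (V1), the map
\[
\iota:V_N\to V_\Lambda,\qquad s\otimes e^\beta\mapsto s\otimes u_\beta
\]
is an embedding of VOAs.
It is the identity on $F_\h$, so it preserves the Virasoro element.
Taking $a=u_\beta$ in (2) gives $\theta(u_\beta)=u_{-\beta}$.
Hence $\iota$ commutes with $\theta$, and $\iota(U)\subset V_\Lambda^+$.
We prove (i) and (ii) for this embedding.
Below, $\C[N]$ acts on $A$ from the left, and on $T$, through $e^\beta\mapsto u_\beta$.

\subsection{The untwisted space $V_\Lambda^+$}\label{untw}
For $c=\lambda+N\in C$, put $V(c)=F_\h\otimes\bigoplus_{\mu\in\lambda+N}A_\mu$.
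Then $V_\Lambda=\bigoplus_{c\in C}V(c)$ and $\theta V(c)=V(-c)$.
Choose $0\ne a\in A_\lambda$.
By Lemma \ref{key} (1),
\[
\varphi:\C[\lambda+N]\to\bigoplus_{\mu\in\lambda+N}A_\mu,\qquad e^\mu\mapsto u_{\mu-\lambda}\,a
\]
is an isomorphism of graded $\C[N]$-modules.
So $1\otimes\varphi:M(c)\to V(c)$ is an isomorphism of $V_N$-modules by (V1) and (\ref{models}).

If $c\ne-c$, then $w\mapsto w+\theta(w)$ is a $U$-isomorphism from $V(c)\cong M(c)$ onto the fixed points of $\theta$ in $V(c)\oplus V(-c)$.

If $c=kd$ with $d\in C_2$, then $2\mu\in N$ for every $\mu\in\lambda+N$, and Lemma \ref{key} (2) gives
\begin{equation}\label{sign}
\theta(\varphi(e^\mu))=u_{-2\mu}\,\varphi(e^\mu)=\varphi(e^{-\mu}).
\end{equation}
Thus $1\otimes\varphi$ commutes with $\theta$, and it maps $M(d)^+$ onto the fixed points in $V(c)$.
Summing over the sets $\{c,-c\}$ proves Theorem \ref{main} (i).\qed

\subsection{The twisted space $V_\Lambda^{T,+}$}\label{twsp}
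By Lemma \ref{key} (3) and (\ref{C2}), $T$ is a representation of $N/2N=\Z_2^{24}$ whose character is $2^{12}$ on $C_2$ and $0$ elsewhere.
The multiplicity of $T_d$ in $T$ is therefore
\[
\frac{2^{12}}{2^{24}}\sum_{y\in C_2}(-1)^{d\cdot y}=
\begin{cases}2^{m-12}&\text{if }d\in C_2^\perp,\\0&\text{otherwise.}\end{cases}
\]
Now tensor with $F_\h^{\tw,-}$.
By (V1), (\ref{VT}) and (\ref{models}), we obtain isomorphisms of $U$-modules
\[
V_\Lambda^{T,+}\cong\bigoplus_{d\in C_2^\perp}2^{m-12}\,F_\h^{\tw,-}\otimes T_d
=\bigoplus_{d\in C_2^\perp}2^{m-12}M^T(d)^-.
\]
This proves Theorem \ref{main} (ii).\qed

\section{Other normalizations and other lattices}
We close with two consequences of the argument.
The first shows that it would not have been enough to choose an arbitrary embedding of $V_N$ commuting with $\theta$.

Let $0\ne u'_\beta\in A_\beta$ $(\beta\in N)$ be any family with $u'_\beta u'_\gamma=u'_{\beta+\gamma}$ and $\theta(u'_\beta)=u'_{-\beta}$.
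It differs from $(u_\beta)$ by a character $\chi$ of $N$ with $\chi(\beta)=\chi(-\beta)$.
Hence $u'_{x_i}=(-1)^{r_i}u_{x_i}$ for a unique $r\in\Z_2^{24}$, and every $r$ occurs.

\begin{pro}
For the embedding defined by $(u'_\beta)$, the formulas of Theorem \ref{main} hold after two changes.
In {\rm(i)}, $M(d)^+$ is replaced by the $(-1)^{r\cdot d}$ eigenspace of $\theta$ in $M(kd)$.
In {\rm(ii)}, $C_2^\perp$ is replaced by the coset $r+C_2^\perp$.
\end{pro}

\begin{proof}
Define $\varphi$ using $u'$.
For $\mu$ in the coset $kd$ we have $2\mu\equiv\sum d_ix_i\pmod{2N}$, so $u_{-2\mu}=(-1)^{r\cdot d}u'_{-2\mu}$.
The last term of (\ref{sign}) thus acquires the factor $(-1)^{r\cdot d}$.
A line of type $T_d$ for $u$ is of type $T_{d+r}$ for $u'$.
The rest of Sections \ref{untw} and \ref{twsp} is unchanged.
\end{proof}

\begin{rem}
Extremality and the condition $k\ge2$ served only to identify $\Lambda$ with the Leech lattice.
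For any $k\ge1$ and any Type II code of length $n$ over $\Z_{2k}$, Section \ref{codes} gives an even unimodular lattice, for which $\dim T=2^{n/2}$.
With $V_\Lambda^{T,+}$ defined by (\ref{VT}), the same proof gives Theorem \ref{main} with $24$ and $12$ replaced by $n$ and $n/2$.
\end{rem}

\end{document}
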